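\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[bookmarks,bookmarksnumbered]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\otb}{\mathbin{\bar{\otimes}}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\bM}{\mathbb{M}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\eps}{\varepsilon}
\begin{document}

\title[Cartan subalgebras and McDuff decompositions]
{A short proof of the Ioana--Spaas theorem on McDuff decompositions}
\author{Claude}
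\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $N$ be a II$_1$ factor whose central sequences lie asymptotically in a Cartan subalgebra $A$. Ioana and Spaas proved that, in every McDuff decomposition $N\otb R=P\otb R$, an amplification of $A$ is unitarily conjugate to a Cartan subalgebra of $P$. We give a short proof of this theorem. It rests on one principle: a sequence in a tensor factor which asymptotically commutes with the central sequences of that factor does so with the central sequences of the whole tensor product. We derive this principle from an elementary heat semigroup estimate. The only outside results needed are Popa's intertwining theorem, McDuff's criterion and the basic theory of Cartan subalgebras.
\end{abstract}

\maketitle

\section{Introduction and statement of the main result}

Throughout, $R$ stands for the hyperfinite II$_1$ factor, $\omega$ is a free ultrafilter on $\mathbb N$, and all von Neumann algebras other than ultrapowers have separable predual. How much does $N\otb R$ remember about a II$_1$ factor $N$?

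Recall that $N$ is {\it McDuff} if $N\cong N\otb R$. By \cite{Mc69}, this happens exactly when the central sequence algebra $N_\omega:=N'\cap N^\omega$ is non-abelian. A factorisation $M=N\otb R$ in which $N$ is not McDuff is called a {\it McDuff decomposition} of $M$. When $N_\omega=\mathbb C1$, Popa proved that this decomposition is unique up to amplification and unitary conjugacy \cite[Theorem 5.1]{Po06b}. When $N_\omega\neq\mathbb C1$, Hoff showed that uniqueness in this strong sense fails \cite[Theorem B]{Ho15}. Ioana and Spaas discovered that a Cartan subalgebra which carries the central sequences of $N$ can still be recovered. The purpose of this note is to give a simpler proof of their main theorem.

\begin{main}[{\cite[Theorem A]{IS18}}]\label{A}
Let $A$ be a Cartan subalgebra of a II$_1$ factor $N$, and assume that $N'\cap N^\omega\subset A^\omega$. Suppose that $\theta:N\otb R\to P\otb R$ is an isomorphism, where $P$ is a II$_1$ factor which is not McDuff.

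Then there are $t>0$, a Cartan subalgebra $B\subset P$ and a unitary $u\in P\otb R$ such that
\begin{enumerate}
\item $\theta(A^t)=uBu^*$, under the identification $N\otb R=N^t\otb R^{1/t}$,
\item $P'\cap P^\omega\subset B^\omega$, and
\item $\cR(B\subset P)\cong\cR(A\subset N)^t$.
\end{enumerate}
\end{main}

Amplifications and the equivalence relation $\cR(A\subset N)$ are recalled in Section \ref{cartan}.

\begin{example}
By \cite{Ch82}, the hypothesis holds for $A=L^\infty(X)\subset N=L^\infty(X)\rtimes\Gamma$ whenever $\Gamma$ is not inner amenable and acts freely and ergodically, preserving a probability measure. For $\Gamma=\mathbb F_n$, $n\geq2$, the equivalence relation has trivial $2$-cohomology, so (3) forces $P\cong N^t$. This is \cite[Corollary B]{IS18}. The deductions of this and the other consequences of Theorem \ref{A} in \cite{IS18} are unchanged, and we do not repeat them.
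\end{example}

The only earlier proof of Theorem \ref{A} known to us is the original one, and we keep its broad outline: move a corner of $A$ into $P$, find an abelian projection in its relative commutant, and adjust traces. To carry out this outline, \cite{IS18} uses
\begin{itemize}
\item two results of Marrakchi \cite[Proposition 5.2 and Lemma 5.3]{Ma17}, which depend on a randomisation technique of Haagerup \cite{Ha84} and Ioana--Vaes \cite{IV15};
\item Ocneanu's central freedom lemma \cite{EK97} and a lemma of Chifan--Das \cite{CD18};
\item part of the proof of Hoff's \cite[Proposition 6.3]{Ho15};
\item results on quasi-normalizers due to Popa \cite{Po03} and Popa--Shlyakhtenko \cite{PS03};
\item a separate approximation argument producing the abelian projection \cite[Section 3, Claim 1]{IS18}.
\end{itemize}
None of these is used here.

The simplification comes from following a different class of sequences. Put $M=N\otb R=P\otb R$. Instead of locating the central sequences of $M$, we study the sequences which {\it commute} with them. Such sequences can be recognised inside either tensor factor (Corollary \ref{transfer}). They also cannot escape into the tail of either copy of $R$ (Lemma \ref{tail}). We apply these two facts three times:
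\begin{itemize}
\item to $A^\omega$, which moves a corner of $A$ into $P$;
\item to $P_\omega$, which gives $P_\omega\subset A^\omega$;
\item to the relative commutant in $P$ of the moved corner, which gives the abelian projection.
\end{itemize}
Regularity and the equivalence relation are then read off together, by projecting the normalizer of $A$ onto $P$ (Lemma \ref{descent}).

\subsection*{Organization of the paper}
Section 2 fixes notation and proves the three tools just mentioned, with comments on their origins. Theorem \ref{A} is proved in Section 3.

\section{Preliminaries}

\subsection{von Neumann algebras}
For a tracial von Neumann algebra $(M,\tau)$, we write $(M)_1$, $\cU(M)$ and $\cZ(M)$ for its unit ball, unitary group and center. If $K\subset M$ is a von Neumann subalgebra, $E_K$ is the trace preserving conditional expectation onto $K$ and $\cN_M(K)$ is the normalizer of $K$. Since $E_{K'\cap M}(x)$ lies in the $\|\cdot\|_2$-closed convex hull of $\{uxu^*\mid u\in\cU(K)\}$, we have
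\begin{equation}\label{average}
\|x-E_{K'\cap M}(x)\|_2\leq\sup_{u\in\cU(K)}\|[u,x]\|_2 .
\end{equation}
Projections in $M$ are compared by their center-valued traces. If $Q$ is tracial and $S$ is a II$_1$ factor, the center-valued trace of $Q\otb S$ is $E_{\cZ(Q)}$.

We will use the usual diagonal argument. If $c_{n,k}\geq0$ and $\lim_{n\to\omega}c_{n,k}=0$ for each $k$, then there are integers $k_n$ with $\lim_{n\to\omega}k_n=\infty$ and $\lim_{n\to\omega}c_{n,k_n}=0$. One can take for $k_n$ the largest $k\leq n$ with $c_{n,k}\leq1/k$, or $1$ if there is none.

\subsection{Cartan subalgebras and amplifications}\label{cartan}
Let $A$ be a maximal abelian subalgebra of a II$_1$ factor $N$. If $u\in N$ is a partial isometry with $u^*u,uu^*\in A$ and $uAu^*=Auu^*$, then $u\in\cN_N(A)A$ (see \cite{Dy63} or \cite[Chapter 6]{SS08}).

One calls $A=L^\infty(X,\mu)$ a {\it Cartan subalgebra} if $\cN_N(A)$ generates $N$. Each $w\in\cN_N(A)$ satisfies $waw^*=a\circ g_w^{-1}$ for an automorphism $g_w$ of $(X,\mu)$. These automorphisms form the full group of a countable ergodic measure preserving equivalence relation $\cR=\cR(A\subset N)$. By \cite{FM77}, the $A$-bimodule $L^2(N)$ is isomorphic to $L^2(\cR)$, with the actions
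\begin{equation}\label{FM}
(a\xi b)(s,s')=a(s)\xi(s,s')b(s').
\end{equation}

Let $e\in A$ be a non-zero projection, $k\geq1$ an integer, and $t=k\tau(e)$. The $t$-amplification of $A\subset N$ is
$$(A^t\subset N^t)=(\bD_k\otimes Ae\subset\bM_k\otimes eNe),$$
where $\bD_k$ is the diagonal of $\bM_k=\bM_k(\mathbb C)$. It is a Cartan inclusion with equivalence relation $\cR^t$. Similarly, $R^{1/t}=\bM_l\otimes fRf$, where $f\in R$ is a projection with $l\tau(f)=1/t$. To identify $N^t\otb R^{1/t}$ with $N\otb R$, one chooses partial isometries $w_{ij}\in N\otb R$, for $i\leq k$ and $j\leq l$, such that $w_{ij}^*w_{ij}=e\otimes f$ and $\sum_{i,j}w_{ij}w_{ij}^*=1$. One then sends
\begin{equation}\label{identify}
(e_{ii'}\otimes x)\otimes(e_{jj'}\otimes y)\longmapsto w_{ij}(x\otimes y)w_{i'j'}^*,
\end{equation}
where $e_{ii'},e_{jj'}$ are matrix units. For a given $t$, changing these choices replaces the image of $A^t$ by a unitary conjugate.

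\subsection{Popa's intertwining theorem}
Let $K\subset M$ and $D\subset dMd$ be von Neumann subalgebras of a tracial von Neumann algebra $M$, with units $1$ and $d\neq0$. The notation $D\prec_MK$ means that there are non-zero projections $d_0\in D$ and $p\in K$, a unital normal $*$-homomorphism $\psi:d_0Dd_0\to pKp$, and a non-zero partial isometry $v\in pMd_0$ with $vx=\psi(x)v$ for all $x\in d_0Dd_0$.

\begin{theorem}[{\cite[Theorem 2.1 and Corollary 2.3]{Po03}}]\label{popa}
If $D\nprec_MK$, then there is a sequence $y_n\in\cU(D)$ such that $\|E_K(ay_nb)\|_2\to0$ for all $a,b\in M$.
\end{theorem}

If $D\prec_MK$ and $K$ is abelian, then $D$ has a non-zero abelian projection, namely the support of $\psi$.

\subsection{Commuting with central sequences}
We first show that an element of $P\otb S$ can be replaced by a random unitary of $P$, as far as commutators with $P$ are concerned.

\begin{lemma}\label{heat}
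Let $P,S$ be tracial von Neumann algebras, let $x$ be a self-adjoint contraction in their algebraic tensor product, and let $\eps>0$. Then there is a finitely supported probability measure $\lambda$ on $\cU(P)$ such that
$$\tfrac25\|[x,b]\|_2^2-\eps\;\leq\;\int\|[u,b]\|_2^2\,d\lambda(u)\;\leq\;2\|[x,b]\|_2^2+\eps,\qquad\text{for all }b\in(P)_1.$$
\end{lemma}

{\it Proof.} Write $x=\sum_{i=1}^ma_i\otimes s_i$, where all $a_i,s_i$ are self-adjoint and the $s_i$ are orthonormal in $L^2(S)$. Let $\delta_i$ be the bounded self-adjoint operator $b\mapsto[a_i,b]$ on $L^2(P)$, and put $\Delta=\sum_i\delta_i^2$. Then
$$\langle\Delta b,b\rangle=\|[x,b]\|_2^2\leq4\|b\|_2^2,\qquad\text{for all }b\in P.$$
Thus $0\leq\Delta\leq4$, and functional calculus gives
\begin{equation}\label{compare}
\Delta/5\leq1-e^{-\Delta}\leq\Delta.
\end{equation}
Since $e^{is\delta_j}=\Ad(e^{isa_j})$ for real $s$, the self-adjoint operator
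$$T_k=\frac1m\sum_{j=1}^m\cos\big(\sqrt{2m/k}\;\delta_j\big)=1-\frac{\Delta}{k}+O(k^{-2})$$
is a convex combination of inner automorphisms of $P$. The same is true of its powers, so $T_k^k=\int\Ad(u)\,d\lambda(u)$ for a finitely supported probability measure $\lambda$. Moreover, $\|T_k^k-e^{-\Delta}\|\leq k\|T_k-e^{-\Delta/k}\|\to0$. Choose $k$ with $\|T_k^k-e^{-\Delta}\|\leq\eps/2$. Since
$$\int\|[u,b]\|_2^2\,d\lambda(u)=2\langle(1-T_k^k)b,b\rangle,$$
the lemma follows from \eqref{compare}. \hfill$\blacksquare$

\begin{corollary}\label{transfer}
Let $M=P\otb S$, where $P,S$ are tracial von Neumann algebras. If $y\in P^\omega$ commutes with $P_\omega$, then $y$ commutes with $M_\omega$.
\end{corollary}

{\it Proof.} We may assume that $y=(y_n)$ with $y_n\in(P)_1$. It suffices to show that $y$ commutes with each self-adjoint contraction $x\in M_\omega$. By Kaplansky's theorem, $x=(x_n)$ with every $x_n$ as in Lemma \ref{heat}. Let $\lambda_n$ be the measure associated with $x_n$ and $\eps=1/n$.

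Fix a $\|\cdot\|_2$-dense sequence $(b_j)_{j\geq1}$ in $(P)_1$, and put $\rho(z)=\sum_j2^{-j}\|[z,b_j]\|_2^2$ for $z\in M$. Then $\eta_n:=(2\rho(x_n)+1/n)^{1/2}$ tends to $0$ along $\omega$. The upper bound in Lemma \ref{heat} gives $\int\rho\,d\lambda_n\leq\eta_n^2$, and hence $\lambda_n(\{\rho>\eta_n\})\leq\eta_n$.

Among the finitely many $u\in\{1\}\cup\operatorname{supp}\lambda_n$ with $\rho(u)\leq\eta_n$, let $u_n$ maximise $\|[u,y_n]\|_2$. The lower bound in Lemma \ref{heat} gives
$$\tfrac25\|[x_n,y_n]\|_2^2-1/n\leq\|[u_n,y_n]\|_2^2+4\eta_n.$$
Since $\rho(u_n)\leq\eta_n$, we have $(u_n)\in P_\omega$. So the right side tends to $0$ along $\omega$, and $[x,y]=0$. \hfill$\blacksquare$

\begin{remark}
For $y\in\cZ(P_\omega)$, Corollary \ref{transfer} is contained in \cite[Lemma 5.3]{Ma17}, and the method used there also covers the general case. See \cite{Ha20} for a related commutation theorem. That method, from \cite{Ha84,IV15}, also starts by expanding $x$ along an orthonormal basis. It produces unbounded random elements, which must be controlled by fourth moments and truncation. The heat semigroup produces unitaries directly. For matrix algebras, the fact that $e^{-\Delta}$ is an average of automorphisms goes back to K\"ummerer and Maassen \cite{KM87}.
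\end{remark}

The next lemma uses only averaging over the tails of $R$. This device also underlies the central freedom lemma and \cite[Lemma 2.2]{CD18}; compare \cite[Section 2.4]{IS18}.

\begin{lemma}\label{tail}
Let $M=N\otb R$, where $N$ is a tracial von Neumann algebra.
\begin{enumerate}
\item Let $K\subset N$ and $D\subset d(K\otb R)d$ be von Neumann subalgebras, with units $1$ and $d\neq0$. If $D^\omega$ commutes with $M_\omega$, then $D\prec_{K\otb R}K$.
\item $\cZ(M_\omega)\subset N_\omega$.
\end{enumerate}
\end{lemma}

{\it Proof.} Write $R=\bar\otimes_{i\geq1}\bM_2=F_k\otimes R_k$, where $F_k$ consists of the first $k$ tensor factors. Let $E_k$ be the conditional expectation onto $R_k'\cap M=N\otimes F_k$. If $k_n\to\infty$ along $\omega$, then every sequence $u_n\in\cU(R_{k_n})$ defines an element of $M_\omega$. By \eqref{average}, it follows that
\begin{equation}\label{escape}
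\lim_{n\to\omega}\|y_n-E_{k_n}(y_n)\|_2=0,\qquad\text{whenever $(y_n)\in M^\omega$ commutes with $M_\omega$.}
\end{equation}

(1) Suppose not, and let $y_n\in\cU(D)$ be given by Theorem \ref{popa}. For fixed $k$, we have $E_k(y_n)=\sum_cE_K(y_nc^*)c$, where $c$ runs over an orthonormal basis of $F_k$. Hence $\|E_k(y_n)\|_2\to0$. The diagonal argument gives $k_n\to\infty$ such that $\|E_{k_n}(y_n)\|_2\to0$ along $\omega$. As $\|y_n\|_2=\|d\|_2>0$, this contradicts \eqref{escape}.

(2) Let $z=(z_n)\in\cZ(M_\omega)$, and put $E_k'=E_{F_k'\cap M}$. Since $z$ commutes with the finite dimensional algebra $F_k$, we have $\lim_{n\to\omega}\|z_n-E_k'(z_n)\|_2=0$ for each $k$. Choose $k_n\to\infty$ such that $\|z_n-E_{k_n}'(z_n)\|_2\to0$ along $\omega$. Since $E_N=E_k'\circ E_k$, \eqref{escape} gives
$$\|z_n-E_N(z_n)\|_2\leq\|z_n-E'_{k_n}(z_n)\|_2+\|z_n-E_{k_n}(z_n)\|_2\to0$$
along $\omega$. Thus $z\in N^\omega\cap M_\omega=N_\omega$. \hfill$\blacksquare$

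\subsection{Projecting normalizers}
The last lemma does not involve central sequences. It replaces the quasi-normalizer argument, Claim 3 and Lemma 2.7 of \cite{IS18}. As in that Claim 3, invariance under the normalizer is what makes a center-valued trace constant. Note that $\psi$ is not assumed to preserve the trace.

\begin{lemma}\label{descent}
Let $N,P,S_1,S_2$ be II$_1$ factors, $A\subset N$ a Cartan subalgebra, $B\subset P$ a maximal abelian subalgebra, and $\psi:A\to B$ an isomorphism. Suppose that $r\in A\otb S_1$ is a projection and $\alpha:r(N\otb S_1)r\to P\otb S_2$ is an isomorphism with $\alpha(ar)=\psi(a)\otimes1$ for all $a\in A$.

Then $B\subset P$ is a Cartan subalgebra, $\cR(B\subset P)\cong\cR(A\subset N)$, and $r$ is equivalent in $A\otb S_1$ to $1\otimes f$, for some projection $f\in S_1$.
\end{lemma}

{\it Proof.} For $w\in\cN_N(A)$ and $x\in S_1$, put
$$y=E_P\big(\alpha(r(w\otimes x)r)\big)\in P.$$
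These elements span a weakly dense subspace of $P$, because the elements $w\otimes x$ span a weakly dense subspace of $N\otb S_1$. Since $r$ commutes with $A$, we have
\begin{equation}\label{twist}
y\psi(a)=\psi(waw^*)y,\qquad\text{for all }a\in A.
\end{equation}
Hence $y^*y$ and $yy^*$ commute with $B$, and so belong to $B$. The partial isometry in the polar decomposition of $y$ also satisfies \eqref{twist}, and therefore lies in $\cN_P(B)B$. Thus $y\in\cN_P(B)B$, which shows that $B$ is a Cartan subalgebra.

Write $A=L^\infty(X,\mu)$. Use $\psi$ to identify $B$ with $L^\infty(X,\nu)$, where $\nu$ is the probability measure, equivalent to $\mu$, given by $\tau\circ\psi$. Then $\cR_A=\cR(A\subset N)$ and $\cR_B=\cR(B\subset P)$ are both relations on $X$. By \eqref{FM} and \eqref{twist}, the vector $y\in L^2(\cR_B)$ is supported on $\{(g_ws,s)\mid s\in X\}\subset\cR_A$. Countably many such vectors span a dense subspace, so
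\begin{equation}\label{inclusion}
\cR_B\subset\cR_A\qquad\text{almost everywhere.}
\end{equation}

Consequently, the ergodic relation $\cR_B$ preserves both $\nu$ and $\mu$, and hence $\mu=\nu$. As $\alpha$ preserves normalized traces, we get
$$\tau(ar)=\tau(r)\tau(\psi(a))=\tau(r)\tau(a),\qquad\text{for all }a\in A.$$
So the center-valued trace $E_A(r)$ is the scalar $\tau(r)$. Take a projection $f\in S_1$ of trace $\tau(r)$. Then there is $c\in A\otb S_1$ with $c^*c=1\otimes f$ and $cc^*=r$.

Finally, $\alpha\circ\Ad(c):N\otb fS_1f\to P\otb S_2$ is an isomorphism which sends $a\otimes f$ to $\psi(a)\otimes1$. Since $B$ is now known to be Cartan, we may apply \eqref{inclusion} to the inverse of this isomorphism, with the roles of $A$ and $B$ exchanged and $r=1$. This gives $\cR_A\subset\cR_B$. \hfill$\blacksquare$

\section{Proof of Theorem \ref{A}}

Using $\theta$, we write $M=N\otb R=P\otb S$, where $S$ is a second copy of the hyperfinite II$_1$ factor. Corollary \ref{transfer} and Lemma \ref{tail} apply to both decompositions. Note that $A'\cap M=A\otb R$.

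{\bf Claim 1.} $A\prec_MP$ and $P_\omega\subset A^\omega$.

{\it Proof of Claim 1.} Since $N_\omega\subset A^\omega$ and $A$ is abelian, $A^\omega$ commutes with $N_\omega$. By Corollary \ref{transfer}, it commutes with $M_\omega$. Lemma \ref{tail}(1), applied to $M=P\otb S$ with $K=P$, gives $A\prec_MP$.

Since $P$ is not McDuff, $P_\omega$ is abelian. By Corollary \ref{transfer}, the subalgebra $P_\omega$ of $M_\omega$ is therefore central. Lemma \ref{tail}(2) gives $P_\omega\subset N_\omega\subset A^\omega$. \hfill$\square$

By Claim 1, there are a projection $p\in P$, a unital normal $*$-homomorphism $\psi:A\to pPp$ and a non-zero partial isometry $v\in pM$ with $va=\psi(a)v$ for all $a\in A$. (We have extended $\psi$ by zero from a corner of $A$.) Put $Q=\psi(A)'\cap pPp$, so that $vv^*\in Q\otb S$.

Choose an integer $l$ and a non-zero projection $p_0\in\cZ(Q)$ on which the center-valued trace of $vv^*$ is at least $1/l$. Let $q\in S$ be a projection of trace $1/l$. Then there is $c\in Q\otb S$ with $cc^*=p_0\otimes q$ and $c^*c\leq vv^*$. After replacing $(p,\psi,v)$ by $(p_0,\psi(\cdot)p_0,cv)$, we have
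\begin{equation}\label{triple}
vv^*=p\otimes q\neq0\qquad\text{and}\qquad va=\psi(a)v,\quad\text{for all }a\in A.
\end{equation}

We record two consequences of \eqref{triple}, always writing $Q=\psi(A)'\cap pPp$ and $r=v^*v\in A\otb R$. First, $\Ad(v):rMr\to pPp\otb qSq$ sends $ar$ to $\psi(a)\otimes q$. Taking relative commutants and then centers, we get
\begin{equation}\label{center}
v(A\otb R)v^*=Q\otb qSq\qquad\text{and}\qquad\psi(A)=\cZ(Q).
\end{equation}
Second, by Claim 1, any $z\in P_\omega$ is represented by a bounded sequence $(z_n)$ in $A$. Since $z$ commutes with $v$, we have $z(p\otimes q)=vzv^*=(\psi(z_n)\otimes q)_n$. Applying $E_{P^\omega}$ gives $zp=(\psi(z_n))_n$, and thus
\begin{equation}\label{central}
P_\omega\,p\subset\psi(A)^\omega.
\end{equation}

{\bf Claim 2.} We may arrange, in addition to \eqref{triple}, that $\psi(A)$ is maximal abelian in $pPp$ and that $\tau(p)=1/k$ for an integer $k$.

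{\it Proof of Claim 2.} By \eqref{central}, $Q^\omega$ commutes with $P_\omega$. By Corollary \ref{transfer}, it commutes with $M_\omega$. The algebra $D=v^*(Q\otimes q)v\subset r(A\otb R)r$ is isomorphic to $Q$. Since $v\in M$, the algebra $D^\omega=v^*Q^\omega v$ also commutes with $M_\omega$. Lemma \ref{tail}(1), applied to $M=N\otb R$ with $K=A$, gives $D\prec_{A\otb R}A$. Hence $Q$ has a non-zero abelian projection $p_1$.

By \eqref{center}, we have $\psi(A)p_1=\cZ(Q)p_1=p_1Qp_1$, and the last algebra is the relative commutant of $\psi(A)p_1$ in $p_1Pp_1$. So $\psi(A)p_1$ is maximal abelian in $p_1Pp_1$, and in particular diffuse. Shrinking $p_1$, we may assume that $\tau(p_1)=1/k$. The triple $(p_1,\psi(\cdot)p_1,p_1v)$ has the required properties. \hfill$\square$

Fix a triple as in Claim 2, and note that it still satisfies \eqref{central}. Let $e\in A$ be the central support of $r$ in $A\otb R$. Since $\psi(a)=0$ if and only if $ar=0$, the map $\psi:Ae\to\psi(A)$ is an isomorphism. Apply Lemma \ref{descent} to the Cartan subalgebra $Ae\subset eNe$ and to
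$$\alpha=\Ad(v):r(eNe\otb R)r\to pPp\otb qSq.$$
We obtain that $\psi(A)\subset pPp$ is a Cartan subalgebra, that
\begin{equation}\label{OE}
\cR(\psi(A)\subset pPp)\cong\cR(Ae\subset eNe),
\end{equation}
and that $r$ is equivalent in $A\otb R$ to $e\otimes f$, for a projection $f\in R$. Multiplying $v$ on the right by a partial isometry from $A\otb R$ preserves the intertwining relation. So we may assume that \eqref{triple} holds and $v^*v=e\otimes f$.

It remains to amplify. Put $t=k\tau(e)$. Since $\tau(e)\tau(f)=\tau(p)\tau(q)=1/(kl)$, we have $l\tau(f)=1/t$. Choose partial isometries $c_1,\dots,c_k\in P$ and $d_1,\dots,d_l\in S$ such that
$$c_i^*c_i=p,\qquad d_j^*d_j=q,\qquad\sum_ic_ic_i^*=\sum_jd_jd_j^*=1,$$
and define $B=\bigoplus_{i=1}^kc_i\psi(A)c_i^*$. The inclusion $B\subset P$ is the $k$-amplification of $\psi(A)\subset pPp$. It is therefore a Cartan inclusion, and \eqref{OE} gives
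$$\cR(B\subset P)\cong\cR(Ae\subset eNe)^k\cong\cR(A\subset N)^t.$$
This proves (3). If $z\in P_\omega$, then $z=\sum_ic_i(zp)c_i^*$ belongs to $B^\omega$ by \eqref{central}, which proves (2).

Finally, use the partial isometries $w_{ij}=(c_i\otimes d_j)v$ in the identification \eqref{identify}. For $a_1,\dots,a_k\in Ae$, the element $\operatorname{diag}(a_1,\dots,a_k)$ of $A^t$ is sent to
$$\sum_{i,j}w_{ij}(a_i\otimes f)w_{ij}^*=\sum_{i,j}c_i\psi(a_i)c_i^*\otimes d_jd_j^*=\sum_ic_i\psi(a_i)c_i^*\otimes1.$$
So $A^t=B$ under this identification, and $A^t$ is unitarily conjugate to $B$ under any other. This proves (1). \hfill$\blacksquare$

\end{document}
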